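\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\veps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{{\textstyle\sum'_B}\,}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\nn}{\nonumber}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Myers--Perry Black Holes in Any Dimension from an Extended Polyakov Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bjerrum-Bohr, Chen, Su and Wang obtained the Kerr three-point amplitude from an extended Polyakov action on $\mathbb S^2\times\mathbb R$. We generalize their result to all Myers--Perry black holes, in every dimension $D\geq4$ and with independent spins. An explicit action on $\mathbb S^{D-2}\times\mathbb R$, with finitely many couplings to the undifferentiated Riemann tensor, generates all mass, current and stress multipoles. In a version where the worldvolume moduli are varied, the mass and the spins become constants of integration. We also prove, to all orders in spin, a matching property of the four-dimensional model that had been checked through order 99.
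\end{abstract}

\maketitle

\section{Introduction}

A spinning black hole has infinitely many multipole moments, all fixed by its mass and angular momenta. For the Kerr solution~\cite{Kerr} they sum to an exponential three-point amplitude~\cite{Vines,AHH,GOV,CHKL}. A point-particle action reproduces this amplitude with one new operator at each order in spin~\cite{LS}, and such actions have now been developed to all orders~\cite{BCJ,Kim}. An extended body can be more economical, because its shape supplies the higher multipoles. The model for this is Israel's disc source of the Kerr field~\cite{Israel}.

Several actions use this idea in four dimensions. The worldsheet of Ref.~\cite{GMOOV} builds in the Newman--Janis shift. The strings of Ref.~\cite{Firrotta} have period-averaged multipoles that approach those of Kerr at large mass. Our starting point is the work of Bjerrum-Bohr, Chen, Su and Wang~\cite{BCSW}. They showed that a Polyakov action on a rigid $\mathbb S^2\times\mathbb R$, with three curvature couplings, has a rotating solution with exactly the Kerr three-point amplitude. The radius of the sphere has to be tuned to the spin. They name higher dimensions as a further application, but match only Kerr.

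The Myers--Perry black holes~\cite{MP} pose a harder problem. They have up to $\lfloor (D-1)/2\rfloor$ independent spins and a third tower of moments, the stress multipoles, which is absent in four dimensions~\cite{GPR}. Their linearized source is known. Bianchi, Gambino, Pani and Riccioni~\cite{BGPR} expressed it through Bessel functions and found it to be an ellipsoid in $D=5$; see also Refs.~\cite{BGRZ,MRS}. The actions known to us, however, proceed order by order. Worldline couplings were matched at quadratic order in spin in Ref.~\cite{ADG}, and the all-orders higher-spin Lagrangian of Ref.~\cite{Campanella} has three towers of operators with ever more derivatives of the curvature. Blackfolds give a worldvolume description in the ultraspinning regime~\cite{EHNO}.

In this letter we give a worldvolume action with finitely many terms whose one-graviton coupling is exactly that of a Myers--Perry black hole, for every $D\geq4$ and all values of the spins. It is linear in the Riemann tensor, has no derivatives of the curvature, and can be written with first derivatives of the embedding only. The amplitude itself is the known one. What is new is that a finite action produces all three towers. We also remove the tuning of the action to the spin, which is new even for Kerr.

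We first construct the action and compute its stress tensor. We then show directly that this tensor sources the Myers--Perry metric, and afterwards free the worldvolume moduli. The Supplemental Material contains the angular integrals, the all-orders proof of the matching property observed in Ref.~\cite{BCSW}, and two results on alternative embeddings.

\section{Modelling a Myers--Perry black hole on a hypersurface}

We set $D=d+1$ with $d\geq3$ and use mostly plus signature. A point of the worldvolume is a pair $(\tau,n)$, with $n$ a unit vector in $\mathbb R^d$. Indices $a,b,\dots$ run over the worldvolume. Indices $\alpha,\beta,\dots$ run over the sphere and are moved with the unit round metric $\hat g_{\alpha\beta}$. Brackets $\langle\cdots\rangle$ denote the average over this sphere.

Let $E_{IJ}$ be the antisymmetric matrix that generates rotations from axis $I$ towards axis $J$, and put $E_i=E_{2i-1,2i}$. For a black hole with rotation parameters $a_i>0$ in $q$ planes, $1\leq q\leq\lfloor d/2\rfloor$, and for frequencies $\omega_i>0$, we define
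\begin{align}
A=\sum_{i=1}^q a_iE_i\,,\qquad M=(A^TA)^{1/2}\,,\qquad \Omega=\sum_{i=1}^q\omega_iE_i\,.
\end{align}
Every antisymmetric matrix $B$ defines a Killing field $L_B$ of the round sphere, with value $Bn$ at $n$. We write $K=L_\Omega$ and $U=\partial_\tau-K$.

On a round sphere all dipole modes have the same frequency, whereas unequal spins will call for unequal frequencies. We therefore squash the sphere and take
\begin{align}\label{eq:S0}
S_0&=\frac m2\int d\tau\,\Big\langle g_{\mu\nu}(Z)\big(\partial_\tau Z^\mu\partial_\tau Z^\nu-c^{\alpha\beta}\partial_\alpha Z^\mu\partial_\beta Z^\nu\big)\Big\rangle\,,\nn\\
c^{\alpha\beta}&=\frac{\hat g^{\alpha\beta}}{a_w^2}+\sum_{i}\Big(\omega_i^2-\frac{d-1}{a_w^2}\Big)L_{E_i}^\alpha L_{E_i}^\beta\,,\qquad a_w^2=(d-1)\sum_i\omega_i^{-2}\,.
\end{align}
The coefficients in the sum are non-negative, so $c^{\alpha\beta}$ is positive definite. Up to normalization, $S_0$ is the Polyakov action $\int\sqrt{-\gamma}\,\gamma^{ab}\partial_aZ\cdot\partial_bZ$ of the smooth, static, Lorentzian metric
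\begin{align}
\gamma_{ab}\,d\sigma^ad\sigma^b=\big[\det(a_w^2c^\alpha{}_\beta)\big]^{1/(d-2)}\big(-d\tau^2+(c^{-1})_{\alpha\beta}\,d\sigma^\alpha d\sigma^\beta\big)\,.
\end{align}
For one spin the sphere is round. For $d=3$ we recover the free action of Ref.~\cite{BCSW}, up to a constant.

It is useful to have a symbol for the difference between $c^{\alpha\beta}$ and $K^\alpha K^\beta$. For any expression $f(B)$ quadratic in $B$, we define the finite sum
\begin{align}\label{eq:sum}
\sB f(B)\equiv\frac1{a_w^2}\sum_{I<J}f(E_{IJ})+\sum_i\Big(\omega_i^2-\frac{d-1}{a_w^2}\Big)f(E_i)-f(\Omega)\,.
\end{align}
Since $\sum_{I<J}E_{IJ}^TE_{IJ}$ is $d-1$ times the identity, we have
\begin{align}\label{eq:traceless}
c^{\alpha\beta}=K^\alpha K^\beta+\sB L_B^\alpha L_B^\beta\,,\qquad M\,\sB B^TB=0\,.
\end{align}
Killing fields are divergence free, so the flat-space equation of motion is $(\partial_\tau^2-K^2-\sum'_BL_B^2)Z^\mu=0$. By eq.~\eqref{eq:traceless} it is solved by
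\begin{align}\label{eq:sol}
Z_{\mathbf 0}=v\tau+Me^{\tau\Omega}n\,,
\end{align}
where $v$ is a unit timelike vector and $\mathbb R^d$ is identified with its orthogonal complement. The image of the sphere is an ellipsoid with semi-axes $a_i$, flattened along the directions without rotation. Note that $UZ_{\mathbf 0}=v$.

The angular momentum in the $i$th plane is $2m\omega_ia_i^2/d$. It takes the Myers--Perry value $2ma_i/(d-1)$ when
\begin{align}\label{eq:freq}
\omega_ia_i=w\equiv\frac d{d-1}\,.
\end{align}
We impose this relation for now, and will later obtain it as an equation of motion.

We turn to the curvature couplings. Let $\cR_{abcd}$ be the pull-back of the spacetime Riemann tensor. A $d\times d$ matrix with sphere indices stands for its tangential part, $B_{\alpha\beta}=\partial_\alpha n\cdot B\,\partial_\beta n$. We need the contractions
\begin{align}
\cR_{ab}=\hat g^{\alpha\beta}\cR_{a\alpha b\beta}\,,\qquad \cR=\tfrac12\hat g^{\alpha\beta}\cR_{\alpha\beta}\,,\qquad \cH_B=\tfrac14B^{\alpha\beta}B^{\gamma\delta}\cR_{\alpha\beta\gamma\delta}\,,
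\end{align}
and one more operator,
\begin{align}\label{eq:Q}
\cQ_B=\frac1{d-2}\Big(\cH_B+\tfrac12L_B^\alpha B^{\gamma\delta}R_{\mu\nu\rho\sigma}\,\partial_\alpha Z^\mu\,Y^\nu\,\partial_\gamma Z^\rho\,\partial_\delta Z^\sigma\Big)\,,\qquad Y^\mu=-\frac{D^\alpha\partial_\alpha Z^\mu}{d-1}\,.
\end{align}
Here $D_\alpha$ is covariant with respect to both $\hat g$ and $g$. On the solution, $Y=Z_{\mathbf 0}-v\tau$. Our action is
\begin{align}\label{eq:action}
S=S_0-m\int d\tau\,\bigg\langle\frac{U^aU^b\cR_{ab}}{(d-1)^2}+\frac{2\,U^aK^b\cR_{ab}}{d(d-2)}+\frac{d-1}{d^2}\,\cQ_\Omega+\frac{\sB(\cQ_B+\cH_B)}{d(d-1)}\bigg\rangle\,.
\end{align}
It is covariant in spacetime. Unlike the action of Ref.~\cite{BCSW}, it counts the rotation generators among the rigid worldvolume data.

Equation~\eqref{eq:Q} has the same form in all dimensions, but $Y$ contains second derivatives along the sphere. These can always be avoided. The following alternatives have the same one-graviton vertex, and together they cover every $D$ and $q$:
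\begin{align}
q=1:\quad&\cQ_B=\frac{(B_{12})^2}{d-2}\,\cR\,,\label{eq:Q1}\\
D=5,\ q=2:\quad&\text{eq.~\eqref{eq:Q} with}\quad Y^\mu=\frac1{|K|^2}\Big(\frac{\omega_1^2\omega_2^2}{w^2}\,\mathcal N^\mu-\frac12\,\partial^\alpha|K|^2\,\partial_\alpha Z^\mu\Big)\,,\label{eq:Q5}\\
D\geq6:\quad&\cQ_B=\frac{\cH_B+L_B^\alpha L_B^\beta\cR_{\alpha\beta}}{d-4}-\frac{P^{\alpha\beta}\cR_{\alpha\beta}+\big(|L_B|^2-\frac{\tr P}{d-2}\big)\cR}{(d-3)(d-4)}\,.\label{eq:Q6}
\end{align}
Here $B_{12}$ is the matrix entry in the rotation plane, $P=B^TB$, and norms are taken with $\hat g$. The vector $\mathcal N$ is the spacetime Hodge dual of $UZ\wedge\partial_1Z\wedge\partial_2Z\wedge\partial_3Z$ in an orthonormal frame of the unit $\mathbb S^3$, oriented so that $\mathcal N$ points outwards.

The curvature terms vanish in flat space, so eq.~\eqref{eq:sol} remains a solution. Its stress tensor follows from $\delta S=\frac12\int d^Dx\,T^{\mu\nu}h_{\mu\nu}$ with $g=\eta+h$. We take $h_{\mu\nu}=\veps_\mu\veps_\nu e^{ik\cdot x}$ and impose no on-shell conditions. The linearized curvature is
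\begin{align}\label{eq:Rlin}
2R_{\mu\nu\rho\sigma}=F_{\mu\nu}F_{\rho\sigma}\,e^{ik\cdot x}\,,\qquad F_{\mu\nu}=k_\mu\veps_\nu-\veps_\mu k_\nu\,.
\end{align}
The Lagrangian is invariant under $n\to e^{\tau\Omega}n$. Its average therefore depends on $\tau$ only through $e^{ik\cdot v\tau}$, and
\begin{align}
\delta S=\frac m2\,2\pi\delta(k\cdot v)\,\cT\,,\qquad m\cT=\veps_\mu\veps_\nu\int d^dx\;T^{\mu\nu}e^{i\vec k\cdot\vec x}\,.
\end{align}
We may thus evaluate $\cT$ at $\tau=0$ and $k\cdot v=0$. We use the variables
\begin{gather}
p=M\vec k\,,\qquad e=M\vec\veps\,,\qquad u=\veps\cdot v\,,\qquad s=\vec\veps\cdot A\vec k\,,\qquad \zeta^2=p^2=(A\vec k)^2\,,\nn\\
\sigma_B=e\cdot Bp\,,\qquad N=\sB\sigma_B^2\,.
\end{gather}
Equation~\eqref{eq:freq} says that $M\Omega M=wA$, and hence $\sigma_\Omega=ws$.

Write $\av f=\langle f\,e^{ip\cdot n}\rangle$. All such averages reduce to the entire functions
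\begin{align}\label{eq:Phi}
\Phi_l=2^{d/2-1}\,\Gamma(d/2)\,\frac{J_{d/2-1+l}(\zeta)}{\zeta^{d/2-1+l}}\,,\qquad \Phi_l+\zeta^2\Phi_{l+2}=(d+2l)\,\Phi_{l+1}\,.
\end{align}
Indeed $\av1=\Phi_0$ and $\partial\Phi_l/\partial p_I=-p_I\Phi_{l+1}$, so that
\begin{align}\label{eq:moments}
\av{n_I}=ip_I\Phi_1\,,\qquad \av{n_In_J}=\delta_{IJ}\Phi_1-p_Ip_J\Phi_2\,.
\end{align}
The Polyakov term gives
\begin{align}\label{eq:T0}
\cT_0=\av{(u+e\cdot\Omega n)^2-(e\cdot\Omega n)^2-\sB(e\cdot Bn)^2}=u^2\Phi_0+2iw\,us\,\Phi_1+N\Phi_2\,.
\end{align}
A term $\Phi_1\sum'_B|B^Te|^2$ has dropped out by eq.~\eqref{eq:traceless}.

The vertex of a curvature operator is found by replacing $R_{\mu\nu\rho\sigma}$ with $F_{\mu\nu}F_{\rho\sigma}$ and applying $\av{\cdots}$. In the Supplemental Material we derive
\begin{align}\label{eq:vertices}
U^aU^b\cR_{ab}&\to(d-1)\,u^2\zeta^2\Phi_1\,,& U^aK^b\cR_{ab}&\to i(d-2)\,u\,\sigma_\Omega\,\zeta^2\Phi_2\,,\nn\\
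\cQ_B&\to\sigma_B^2\,\Phi_1\,,& \sB\cH_B&\to N\big[d(d-1)\Phi_2-\Phi_1\big]\,.
\end{align}
We subtract these from $\cT_0$ with the coefficients of eq.~\eqref{eq:action}. The last coupling removes $N\Phi_2$, the only term that depends on the details of the squashing. The terms linear in $u$ combine through $d\,\Phi_1-\zeta^2\Phi_2=\Phi_0$. We are left with our main result,
\begin{align}\label{eq:main}
\cT=u^2\Big(\Phi_0-\frac{\zeta^2\Phi_1}{d-1}\Big)+\frac{2i\,us}{d-1}\,\Phi_0-\frac{s^2}{d-1}\,\Phi_1\,.
\end{align}
This is the Bessel-function source of Myers--Perry black holes~\cite{BGPR}, as we verify independently in the next section. The three terms are the mass, current and stress form factors. Since $\veps$ was arbitrary, eq.~\eqref{eq:main} determines the whole stress tensor. It is entire in $k$, and at complex on-shell momenta it gives the three-point amplitude $A_3=-i\kappa m^2\cT$, with $\kappa^2=32\pi G_N$.

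As an example take $d=3$, where $\cH_\Omega=\omega^2\cos^2\theta\,\cR$. With eq.~\eqref{eq:Q1}, the action becomes
\begin{align}
S_{\rm Kerr}=S_0-m\int d\tau\,\Big\langle\frac14U^aU^b\cR_{ab}+\frac23U^aK^b\cR_{ab}+\frac{\omega^2}{18}\,(4-3\cos^2\theta)\,\cR\Big\rangle\,.
\end{align}
It is quartic in $\partial Z$, while the Kerr action of Ref.~\cite{BCSW} is sextic. For the on-shell kinematics
\begin{align}\label{eq:kin}
\vec k=(\zeta/a)\,(1,0,i)\,,\qquad u=1\,,\qquad \vec\veps=(0,\pm1,0)\,,
\end{align}
we have $s=\pm\zeta$. Using $\Phi_0=\sin\zeta/\zeta$ and $\zeta^2\Phi_1=\Phi_0-\cos\zeta$, we find the Kerr exponential $\cT=e^{\pm i\zeta}=e^{\pm k\cdot a}$.

\section{Metric of the spinning hypersurface}

We now show that eq.~\eqref{eq:main} produces the Myers--Perry field at every point outside the ellipsoid. In this section $x\in\mathbb R^d$ is the position in the rest frame. Define
\begin{align}
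W(r)=(r^2+A^TA)^{-1}\,,\qquad \Delta(r)=[\det W(r)]^{-1/2}\,,\qquad \partial_r\Delta^{-1}=-\frac{r\tr W}{\Delta}\,.
\end{align}
Outside the ellipsoid, the equation $x\cdot W(r)x=1$ has a unique solution $r(x)>0$. With $y=W(r)x$ we have $\nabla r=y/(ry^2)$ and $|Ay|^2=1-r^2y^2$. In this notation the Kerr--Schild form of the Myers--Perry metric~\cite{MP} reads, in both even and odd dimensions,
\begin{align}\label{eq:KS}
g_{\mu\nu}=\eta_{\mu\nu}+\hat\mu H\ell_\mu\ell_\nu\,,\qquad H=\frac1{\Delta\,y^2}\,,\qquad \ell_\mu=\big(1,(r-A)y\big)\,,\qquad \hat\mu=\frac{16\pi G_Nm}{(d-1)|\mathbb S^{d-1}|}\,.
\end{align}

The function $\Phi_0$ is the Fourier transform of $\rho_0$, the image under $M$ of the uniform probability measure on the sphere. Likewise $\Phi_1$ is the transform of $\rho_1$, which is $1/d$ times the image of the uniform probability measure on the unit ball. The decaying solutions of $-\nabla^2\varphi_l=|\mathbb S^{d-1}|\rho_l$ are the classical ellipsoidal potentials~\cite{Chandra},
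\begin{align}\label{eq:pot}
\varphi_0=\int_r^\infty\frac{r'dr'}{\Delta(r')}\,,\qquad \varphi_1=\frac12\int_r^\infty\frac{r'dr'}{\Delta(r')}\,\big(1-x\cdot W(r')x\big)\,.
\end{align}
We check this for general $d$ in the Supplemental Material. Their derivatives are
\begin{align}\label{eq:dpot}
\nabla\varphi_0=-Hy\,,\qquad \partial_I\partial_J\varphi_1=Hy_Iy_J-\int_r^\infty\frac{r'dr'}{\Delta}\,W_{IJ}\,.
\end{align}
We also have $AWA^T=1-r^2W$, and an integration by parts gives $\int_r^\infty dr'\,r'^3\tr W/\Delta=r^2/\Delta+2\varphi_0$. It follows that $(A\nabla)^2\varphi_1=H-(d-2)\varphi_0$.

The stress tensor in position space follows from eq.~\eqref{eq:main} by $i\vec k\to-\nabla$. Its trace is $T=-m\rho_0$. The linearized Einstein equation in de Donder gauge is $-\nabla^2h_{\mu\nu}=16\pi G_N[T_{\mu\nu}-\eta_{\mu\nu}T/(d-1)]$, with solution
\begin{align}
h_{00}&=\hat\mu\big[(d-2)\varphi_0+(A\nabla)^2\varphi_1\big]=\hat\mu H\,,\nn\\
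h_{0I}&=\hat\mu\,(A\nabla)_I\varphi_0=-\hat\mu H\,(Ay)_I\,,\nn\\
h_{IJ}&=\hat\mu\big[\delta_{IJ}\varphi_0+(A\nabla)_I(A\nabla)_J\varphi_1\big]=\hat\mu H\,(Ay)_I(Ay)_J+\hat\mu\int_r^\infty\frac{r'^3dr'}{\Delta}\,W_{IJ}\,.
\end{align}
Now consider the time-independent gauge vector
\begin{align}
\xi_0=\hat\mu\int^r\frac{r'^2dr'}{\Delta}\,,\qquad \vec\xi=-\frac{\hat\mu}2\int_r^\infty\frac{r'^2dr'}{\Delta}\,(r'-2A)\,W(r')\,x\,.
\end{align}
It satisfies $\partial_I\xi_0=\hat\mu Hr\,y_I$. Since $AW$ is antisymmetric, it also satisfies
\begin{align}
\partial_I\xi_J+\partial_J\xi_I=\hat\mu H\big[r^2y_Iy_J-r\,y_I(Ay)_J-r\,y_J(Ay)_I\big]-\hat\mu\int_r^\infty\frac{r'^3dr'}{\Delta}\,W_{IJ}\,.
\end{align}
Adding the two contributions, we obtain
\begin{align}
h_{\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu=\hat\mu H\ell_\mu\ell_\nu\qquad\text{for all }r>0\,.
\end{align}
The first post-Minkowskian field of the hypersurface is therefore gauge equivalent to the Kerr--Schild term in eq.~\eqref{eq:KS}. No expansion in the spins was made.

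\section{Mass and spins as constants of integration}

So far the action depends on the black hole through $m$ and $\omega_i$, just as that of Ref.~\cite{BCSW} depends on $m$ and $a_w$. The free equation of motion is linear, so it does not fix the radii $a_i$, and eq.~\eqref{eq:freq} had to be imposed by hand.

To remove this tuning we treat $m$ and $\omega_i$ as positive auxiliary variables. They are constant over the sphere but depend on a new time $\lambda$, with $d\tau=d\lambda/m$. We take
\begin{align}\label{eq:free}
\widetilde S[Z,m,\omega_i]=S+\int d\lambda\,\Big[\ln m+\frac{2w^2}{d}\sum_{i=1}^q\ln\frac{\omega_i}m\Big]\,,
\end{align}
where in $S$ we replace $m\,d\tau$ by $d\lambda$ and $\partial_\tau$ by $m\,\partial_\lambda$. A change of units in the logarithms only adds a constant. Thus $\widetilde S$ depends on nothing but the integers $D$ and $q$.

In flat space, $S=\frac12\int d\lambda\,\langle m^2(\partial_\lambda Z)^2-c^{\alpha\beta}\partial_\alpha Z\cdot\partial_\beta Z\rangle$. Consider the configuration~\eqref{eq:sol} with constant $m$ and $\omega_i$, arbitrary radii $a_i$, and a timelike $v$ of arbitrary length. It solves the $Z$ equation as before. By eq.~\eqref{eq:traceless},
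\begin{align}
\big\langle c^{\alpha\beta}\partial_\alpha Z\cdot\partial_\beta Z\big\rangle=\frac2d\sum_i\omega_i^2a_i^2\,,
\end{align}
and this remains true when the $\omega_i$ in $c^{\alpha\beta}$ are varied at fixed $Z$. The equations for $\omega_i$ and $m$ are then
\begin{align}
\omega_i^2a_i^2=w^2\,,\qquad v^2+1+\frac2d\sum_i\big(\omega_i^2a_i^2-w^2\big)=0\,.
\end{align}
They are equivalent to eq.~\eqref{eq:freq} together with $v^2=-1$, and they leave $m$ and $a_i$ free. The logarithms do not involve $g_{\mu\nu}$, so the stress tensor is still eq.~\eqref{eq:main}.

Hence every solution of $\widetilde S$ of the form~\eqref{eq:sol} has the Myers--Perry stress tensor, and all values $m>0$, $a_i>0$ occur. In four dimensions, one action covers the whole rotating Kerr family.

\section{Conclusion and outlook}

The hypersurface description of Ref.~\cite{BCSW} does not depend on special features of four dimensions. The action~\eqref{eq:action} gives the stress tensor, three-point amplitude and linearized metric of every Myers--Perry black hole, to all orders in each spin. The worldvolume has the topology of the horizon, and its squashing encodes the ratios of the spins. In the form~\eqref{eq:free}, the squashing is determined by the equations of motion.

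These results concern the coupling to one graviton. We make no claim that the action gives the black-hole Compton amplitude. Terms quadratic in the curvature are left undetermined, and the alternatives~\eqref{eq:Q1}--\eqref{eq:Q6} need not agree with eq.~\eqref{eq:Q} at that order. As in Ref.~\cite{BCSW}, the model also has other solutions, such as higher harmonics, and we have not studied stability.

The natural next step is to compute the response of these modes to an incoming wave. In four dimensions it could be compared with black hole perturbation theory~\cite{BCPSS}. In higher dimensions it would give a candidate Compton amplitude whose three-point input is correct at every order in spin.

\newpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

We derive the vertices~\eqref{eq:vertices}, including the first-order forms of $\cQ_B$, and check the potentials~\eqref{eq:pot}. We then treat the general four-dimensional action of Ref.~\cite{BCSW} and discuss alternative embeddings.

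\section{One-graviton vertices}

It suffices to take $p$ and $e$ real, since all expressions are entire in them. Let $\Xi$ be a symmetric matrix. Equation~\eqref{eq:moments} and its derivatives with respect to $p$ give
\begin{align}
\av{n\cdot\Xi n}&=\tr\Xi\;\Phi_1-(p\cdot\Xi p)\,\Phi_2\,,\label{eq:m2}\\
\av{(p\cdot n)(n\cdot\Xi n)}&=i\big(\zeta^2\tr\Xi+2\,p\cdot\Xi p\big)\Phi_2-i\zeta^2(p\cdot\Xi p)\,\Phi_3\,,\label{eq:m3}\\
\av{(n\cdot\Xi n)^2}&=\big[(\tr\Xi)^2+2\tr\Xi^2\big]\Phi_2-\big[2(p\cdot\Xi p)\tr\Xi+4|\Xi p|^2\big]\Phi_3+(p\cdot\Xi p)^2\Phi_4\,.\label{eq:m4}
\end{align}
The first line implies a \emph{trace rule}: if a quadratic form in $n$ vanishes for $n\parallel p$, its average is its trace times $\Phi_1$. A constant counts as a quadratic form through $n^2=1$.

Fix an antisymmetric $B$. We abbreviate $\sigma=\sigma_B$, $\bar e=B^Te$ and $\bar p=B^Tp$, so that $\bar e\cdot p=-\bar p\cdot e=\sigma$ and $\bar e\cdot e=\bar p\cdot p=0$. We further define
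\begin{gather}
V=(\bar p\cdot n)\,e-(\bar e\cdot n)\,p\,,\qquad \nu=V\cdot n\,,\qquad G=pe^T-ep^T\,,\nn\\
\Upsilon=\tfrac12\tr G^TG=\zeta^2e^2-(e\cdot p)^2\,,\qquad X=\tr(PG^TG)=e^2\bar p^2+\zeta^2\bar e^2-2(e\cdot p)(\bar e\cdot\bar p)\,.
\end{gather}
Then $\nu=n\cdot\Xi n$ with $2\Xi=e\bar p^T+\bar pe^T-p\bar e^T-\bar ep^T$. This matrix obeys $2\Xi p=(e\cdot p)\bar p-\sigma p-\zeta^2\bar e$, and
\begin{align}\label{eq:Xi}
\tr\Xi=-2\sigma\,,\quad p\cdot\Xi p=-\sigma\zeta^2\,,\quad 2\tr\Xi^2=2\sigma^2+X\,,\quad 4|\Xi p|^2=3\sigma^2\zeta^2+\zeta^2X-\bar p^2\Upsilon\,.
\end{align}
Let $\cF_{ab}$ be the pull-back of $F_{\mu\nu}$, and let a sphere index on a vector denote its tangential part. At $\tau=0$ and $k\cdot v=0$,
\begin{align}\label{eq:pull}
\cF_{\alpha\beta}=p_\alpha e_\beta-e_\alpha p_\beta\,,\quad U^a\cF_{a\beta}=-u\,p_\beta\,,\quad L_B^\alpha\cF_{\alpha\beta}=V_\beta\,,\quad \tfrac12B^{\alpha\beta}\cF_{\alpha\beta}=-(\sigma+\nu)\,.
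\end{align}

\emph{The operator $U^aU^b\cR_{ab}$.} The integrand is $u^2[\zeta^2-(p\cdot n)^2]$. The trace rule gives $(d-1)u^2\zeta^2\Phi_1$.

\emph{The operator $U^aK^b\cR_{ab}$.} With $B=\Omega$, the integrand is $u\,[(p\cdot n)\nu-p\cdot V]$. We have $\av{p\cdot V}=-i\sigma\zeta^2\Phi_1$. Equations~\eqref{eq:m3} and~\eqref{eq:Phi} give
\begin{align}
\av{(p\cdot n)\nu}=i\sigma\zeta^2\big(\zeta^2\Phi_3-4\Phi_2\big)=i\sigma\zeta^2\big[(d-2)\Phi_2-\Phi_1\big]\,.
\end{align}
The vertex is therefore $i(d-2)u\sigma\zeta^2\Phi_2$.

\emph{The operator $\cQ_B$.} Since $Y=Mn$, we have $F_{\mu\nu}(L_BZ)^\mu Y^\nu=\nu$. The bracket in eq.~\eqref{eq:Q} thus has the integrand $(\sigma+\nu)^2-\nu(\sigma+\nu)=\sigma(\sigma+\nu)$. The form $\sigma+\nu$ vanishes for $n\parallel p$ and has trace $(d-2)\sigma$. Hence $\cQ_B\to\sigma^2\Phi_1$.

\emph{The operator $\sum'_B\cH_B$.} The integrand of $\cH_B$ is $(\sigma+\nu)^2$. The quantities $X$ and $\bar p^2$ are linear in $B^TB$, contracted with the vectors $e$ and $p$. These vectors lie in the range of $M$, so both quantities drop out of $\sum'_B$ by eq.~\eqref{eq:traceless}. Equations~\eqref{eq:m2}, \eqref{eq:m4} and~\eqref{eq:Xi} then yield
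\begin{align}
\sB\cH_B\to{}&N\big[\Phi_0-4\Phi_1+2\zeta^2\Phi_2+6\Phi_2-7\zeta^2\Phi_3+\zeta^4\Phi_4\big]\nn\\
={}&N\big[(d-4)\Phi_1+6\Phi_2+(d-3)\zeta^2\Phi_3\big]=N\big[d(d-1)\Phi_2-\Phi_1\big]\,.
\end{align}
We used the recurrence~\eqref{eq:Phi} with $l=0,2$ in the first step and with $l=1$ in the second. This proves eq.~\eqref{eq:vertices}.

\section{Couplings with first derivatives only}

We show that each of eqs.~\eqref{eq:Q1}--\eqref{eq:Q6} has the vertex $\sigma_B^2\Phi_1$. Consider three combinations, whose integrands follow from eq.~\eqref{eq:pull}:
\begin{align}\label{eq:table}
\begin{array}{c|c|c}
\text{operator}&\text{integrand}&\text{trace}\\ \hline
\cR&\Upsilon-|Gn|^2&(d-2)\Upsilon\\
\cH_B+L_B^\alpha L_B^\beta\cR_{\alpha\beta}&\sigma^2+2\sigma\nu+V^2&(d-4)\sigma^2+X\\
\;P^{\alpha\beta}\cR_{\alpha\beta}+|L_B|^2\cR\;&\;X-2\,n\cdot PG^TGn-|BGn|^2+\Upsilon|Bn|^2\;&\;(d-3)X+\Upsilon\tr P\;
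\end{array}
\end{align}
The terms quartic in $n$ have cancelled. They are $\nu^2$ in the second row and $|Bn|^2|Gn|^2$ in the third. Each integrand vanishes for $n\parallel p$, because $\cF_{\alpha\beta}$ does. By the trace rule, each vertex is the last column times $\Phi_1$.

For $q=1$, both $e$ and $p$ lie in the rotation plane, so $\sigma_B^2=(B_{12})^2\Upsilon$. The first row then establishes eq.~\eqref{eq:Q1}.

For $D\geq6$ we insert all three rows in eq.~\eqref{eq:Q6}. The terms $\Upsilon\tr P$ and $X$ cancel, and $\sigma^2\Phi_1$ remains.

For $D=5$ and $q=2$, it is enough to check that eq.~\eqref{eq:Q5} gives $Y=Mn$ on the solution at $\tau=0$. Here $|K|^2=|\Omega n|^2$ is nowhere zero. We have $\Omega^T\Omega=w^2M^{-2}$, $\det M=w^4/(\omega_1\omega_2)^2$ and $\mathcal N=(\det M)M^{-1}n$. Therefore
\begin{align}
\frac{\omega_1^2\omega_2^2}{w^2}\,\mathcal N=M\Omega^T\Omega\,n\,,\qquad \frac12\,\partial^\alpha|K|^2\,\partial_\alpha Z=M\big(\Omega^T\Omega\,n-|K|^2n\big)\,.
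\end{align}
The difference is $|K|^2Mn$, as required.

\section{Ellipsoidal potentials}

Outside the ellipsoid, the trace of eq.~\eqref{eq:dpot} gives $\nabla^2\varphi_1=1/\Delta-1/\Delta=0$. From $\partial_Jy_I=W_{IJ}-2(Wy)_Iy_J/y^2$ we find
\begin{align}
\nabla\cdot y=\tr W-\frac{2\,y\cdot Wy}{y^2}\,,\qquad y\cdot\nabla y^2=-2\,y\cdot Wy\,,\qquad y\cdot\nabla\Delta^{-1}=-\frac{\tr W}\Delta\,.
\end{align}
Together these give $\nabla^2\varphi_0=-\nabla\cdot(Hy)=0$.

Suppose first that $M$ is invertible, and extend eq.~\eqref{eq:pot} to the interior by setting $r=0$ there. Then $\varphi_0$ is continuous and is constant inside. At the surface point $x=Mn$, its outward derivative jumps by $-1/(\det M\,|M^{-1}n|)$. The area element there is $\det M\,|M^{-1}n|$ times that of the unit sphere. Hence $-\nabla^2\varphi_0=|\mathbb S^{d-1}|\rho_0$. The potential $\varphi_1$ has continuous first derivatives, and inside it obeys $-\nabla^2\varphi_1=1/\det M=|\mathbb S^{d-1}|\rho_1$.

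This argument used only that $M^2=A^TA$ is symmetric and positive. If $M$ is singular, we replace $M^2$ by $M^2+\delta^2$ and let $\delta\to0$. At any point with $r>0$, both the Newtonian integrals and the expressions~\eqref{eq:pot} are continuous in this limit.

\section{All-orders matching in four dimensions}

The general action of Ref.~\cite{BCSW} has two curvature structures, one built from the worldvolume metric and one from its Riemann tensor. They are multiplied by
\begin{align}
f=\sum_{j\geq0}\xi_{2j+1}\,\chi^j\qquad\text{and}\qquad g=\sum_{j\geq0}\xi_{2j+2}\,\chi^j\,,
\end{align}
where $\chi=(\mathcal DZ)^2$ is the Polyakov Lagrangian and the $\xi_j$ are the coupling constants of that paper. It was observed there, and checked through order 99 in spin, that these couplings match arbitrary multipoles in a unique way. We prove this at every order.

In the kinematics~\eqref{eq:kin} with the upper sign, write $\cT=\sum_lC_l\,(i\zeta)^l/l!$. Then $C_0=C_1=1$, and Kerr has $C_l=1$ for all $l$. The precise statement is that \emph{for every $L\geq1$, with $\xi_j=0$ for $j>2L$, the map $(\xi_1,\dots,\xi_{2L})\mapsto(C_2,\dots,C_{2L+1})$ is an affine bijection of $\mathbb R^{2L}$.}

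Put $z=n_3=\cos\theta$. On the rotating solution $a_w^2=8a^2/9$ and $\chi=(27z^2-1)/8$. With $\cF^2=\frac12\cF_{\alpha\beta}\cF^{\alpha\beta}$, the two structures add to $\cT$ the term
\begin{align}
\delta\cT=\av{\,f\,\big(\cF^2/a_w^2-\cF_{\tau\alpha}\cF_\tau{}^\alpha\big)-2g\,\cF^2/a_w^2\,}\,.
\end{align}
Here $p=(\zeta,0,0)$ and $e=(0,a,0)$, so $\cF^2=a^2\zeta^2z^2$. Moreover $\cF_{\tau\alpha}=V_\alpha-p_\alpha$ with $V=-\frac32\zeta\,(n_1,n_2,0)$. Thus
\begin{align}\label{eq:dT}
\delta\cT=-\zeta^2\av{\,f\,\big[1-n_1^2+3n_1z^2+\tfrac98z^2(1-2z^2)\big]+\tfrac94\,g\,z^2\,}\,.
\end{align}
For $\xi_1,\xi_2,\xi_4$ this reproduces the coefficients $c_1,\dots,c_5$ listed in Ref.~\cite{BCSW}, once $\cT_0$ is added.

The azimuthal average of $n_1^{2j}$ is a positive multiple of $(1-z^2)^j$, and odd powers of $n_1$ average to zero. Only the term $3n_1z^2$ in eq.~\eqref{eq:dT} contributes to odd orders. With nonzero constants of proportionality, we get
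\begin{align}
\delta C_{2j+3}\propto\int_{-1}^1dz\,z^2(1-z^2)^{j+1}f\,,\qquad \delta C_{2j+2}\big|_{f=0}\propto\int_{-1}^1dz\,z^2(1-z^2)^j\,g\,.
\end{align}
Both $f$ and $g$ are polynomials in $z^2$ of degree less than $L$, and the powers $(1-z^2)^j$ with $j<L$ span all such polynomials. Suppose that $\delta C_2,\dots,\delta C_{2L+1}$ vanish. The odd conditions imply $\int dz\,z^2(1-z^2)f^2=0$, so $f=0$. The even conditions then imply $\int dz\,z^2g^2=0$, so $g=0$. The linear part of the map is injective, and hence bijective.

As a consequence, the values $(\xi_1,\xi_2,\xi_3,\xi_4)=(\frac13,-\frac1{81},0,\frac4{81})$ found in Ref.~\cite{BCSW} are the only choice of finitely many $\xi_j$ for which this solution has the Kerr amplitude.

\section{On alternative embeddings}

\emph{A flattened source needs curvature couplings.} Let $D$ be even and all spins nonzero, so that the solution lies in the hyperplane $x^d=0$. Take a bare Polyakov action with any smooth rigid metric and compact spatial sections, and a solution with $Z^0=\tau$ that stays in this hyperplane. If its stress tensor is stationary, its components are finite measures on the hyperplane. We show that no such conserved tensor has the Myers--Perry amplitude.

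Choose the on-shell kinematics $\vec k=(k_\parallel,i|k_\parallel|)$, $u=1$ and $\vec\veps=(\pm\veps_\parallel,0)$, with $k_\parallel$ real and $\veps_\parallel$ a real unit vector orthogonal to it. The Fourier transform of the stress tensor does not depend on $k_d$. The part of the amplitude that is odd in the sign fixes the transverse part of $T^{0I}(k_\parallel)$, and conservation sets the longitudinal part to zero. Matching eq.~\eqref{eq:main} therefore forces
\begin{align}
T^{0I}=-\frac m{d-1}\,(A\nabla)^I\rho_0\,,\qquad \rho_0\propto\big(1-|M^{-1}x_\parallel|^2\big)^{-1/2}\,\delta(x^d)\,.
\end{align}
This grows like the distance to the rim to the power $-3/2$, so it is not a finite measure. The singularity is the analogue of that of Israel's disc~\cite{Israel}. The argument does not apply to sources that leave the hyperplane, such as the strings of Ref.~\cite{Firrotta}.

\emph{In odd dimensions the rotation can be subluminal.} By eq.~\eqref{eq:freq}, the fastest points of the hypersurface move with speed $w>1$, as in Ref.~\cite{BCSW}. For odd $D$ with all spins nonzero, this can be avoided by passing to a confocal ellipsoid. For any $r_0>0$, take the action~\eqref{eq:action} with $\cQ_B$ from eq.~\eqref{eq:Q}, and set
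\begin{align}
M=(A^TA+r_0^2)^{1/2}\,,\qquad \omega_i=\frac{w\,a_i}{a_i^2+r_0^2}\,.
\end{align}
Now $\sum'_BB^TB=0$, so eq.~\eqref{eq:traceless} still holds, and so does $M\Omega M=wA$. The derivation of eq.~\eqref{eq:main} is unchanged, except that $\zeta^2=(A\vec k)^2+r_0^2\vec k^2$. The extra term vanishes on shell, and the three-point amplitude is the same. The largest speed is $\max_i wa_i/(a_i^2+r_0^2)^{1/2}$, which is below the speed of light once $r_0^2>(w^2-1)\max_ia_i^2$.

\end{document}
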